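\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\renewcommand{\H}{\mathcal H}
\newcommand{\Pk}{\mathcal P}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\pc}{\preccurlyeq}

\begin{document}

\title{A dichotomy for actions of countable groups on hyperbolic metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cobounded actions of a countable group on hyperbolic metric spaces are either classified by explicit invariants or at least as hard to classify as those of any other countable group. In the first case, every chain in the poset of hyperbolic structures is countable. In the second, this poset contains the poset of hyperbolic structures of every countable group, and equivalence of actions is a complete $K_\sigma$ relation. Osin and Oyakawa proved such a dichotomy for actions of general type. We settle the quasi-parabolic case, which accounts for all non-elementary actions of solvable and amenable groups, and show that the alternative is decided there by an ascending chain condition.
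\end{abstract}

\section{Introduction}

The group $BS(1,2)=\Z[\frac12]\rtimes\Z$ has just four cobounded actions on hyperbolic metric spaces, up to equivalence. Abbott and Rasmussen \cite{AR} showed that these are the standard actions on a point, a line, the trivalent tree and the hyperbolic plane, and they found a finite list for every $BS(1,n)$ with $n\geq2$.

Replacing the ring $\Z[\frac12]$ by $\Z[x,x^{-1}]$ gives the wreath product $\Z\wr\Z$. This group acts on a tree through each quotient $(\Z/m\Z)\wr\Z$, and on the hyperbolic plane through each substitution $x\mapsto\lambda$ with $\lambda>1$. Further infinite families of actions are constructed in \cite{Bal,AR}, but they do not amount to a list.

One may ask whether a better choice of invariants would close the gap between these two examples, and whether there are groups of intermediate difficulty. We answer both questions in the negative. Every countable group either has a complete system of explicit invariants for its cobounded hyperbolic actions, or reproduces among these actions the classification problem of every other countable group.

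\subsection{Hyperbolic structures on groups}

Abbott--Balasubramanya--Osin \cite{ABO} organized the equivalence classes of cobounded hyperbolic actions of a group $G$ into a poset $\H(G)$. Its elements are called \emph{hyperbolic structures}, and each is elliptic, lineal, quasi-parabolic or of general type. The first two kinds are well understood. We write $\H_{qp}(G)$ and $\H_{gt}(G)$ for the subposets formed by the last two.

Osin and Oyakawa \cite{OO} proposed measuring the difficulty of describing $\H(G)$ by Borel reducibility. An equivalence relation is \emph{smooth} if it has a Borel complete invariant with values in a Polish space. Far from the smooth relations lies Rosendal's complete $K_\sigma$ relation $E_{K_\sigma}$. It cannot be reduced to the orbit relation of any Polish group action, so not even isomorphism types of countable structures can serve as invariants for it. The main theorem of \cite{OO} says that equivalence of general type structures is either smooth or as complicated as $E_{K_\sigma}$. This gives no information about groups without non-abelian free subgroups, for which $\H_{gt}(G)$ is empty. Our main result covers the whole poset.

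\begin{thm}\label{thm:main}
For every countable group $G$, exactly one of the following holds.
\begin{enumerate}[(1)]
\item Equivalence of cobounded hyperbolic actions of $G$ is smooth, and every chain in $\H(G)$ is countable.
\item Equivalence of cobounded hyperbolic actions of $G$ is Borel bireducible with $E_{K_\sigma}$. For every countable group $\Lambda$ there is an order embedding $\H(\Lambda)\to\H(G)$ induced by a Borel map. Moreover, $\H(G)$ contains every poset of cardinality at most $\aleph_1$.
\end{enumerate}
The same dichotomy holds for the quasi-parabolic actions of $G$, with $\H_{qp}(G)$ in place of $\H(G)$.
\end{thm}

We call the poset \emph{tame} in case (1) and \emph{wild} in case (2). A single uncountable chain therefore forces a poset of hyperbolic structures to contain all the others. In the quasi-parabolic case, a countable chain with uniform constants already does so, and this is the only source of wildness.

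\begin{thm}\label{thm:criterion}
Let $G$ be a countable group. Then $\H_{qp}(G)$ is wild if and only if there exist $\delta\geq0$, an element $t\in G$, and cobounded quasi-parabolic actions $G\curvearrowright X_n$, $n\geq1$, such that for every $n$:
\begin{enumerate}[(i)]
\item $X_n$ is $\delta$--hyperbolic and $t$ has translation length at least $1$ on $X_n$;
\item $G\curvearrowright X_{n+1}$ strictly dominates $G\curvearrowright X_n$.
\end{enumerate}
\end{thm}

For actions on trees, condition (i) can be arranged by rescaling. Thus any infinite increasing sequence of quasi-parabolic structures represented by trees makes $\H(G)$ wild.

\begin{cor}\label{cor:examples}
The poset $\H_{qp}(G)$ is wild for each of the following groups $G$:
\begin{enumerate}[(a)]
\item the wreath product $A\wr B$ of countable groups, where $A\neq1$ and $B$ has a nonzero pseudocharacter, unless $A$ is finite and $B$ is virtually cyclic;
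\item Thompson's group $F$.
\end{enumerate}
\end{cor}

For instance, the hyperbolic structures of every free group and every mapping class group of finite type can be found, with their partial order, inside $\H(\Z\wr\Z)$.

\subsection{About the proof}

The general type structures are handled by \cite{OO}, whose invariant in the smooth case is the translation length function. This invariant is too weak for quasi-parabolic actions: all quasi-parabolic structures of $BS(1,n)$ have the same translation lengths up to scale.

We encode a quasi-parabolic action by its Busemann pseudocharacter $\beta$ and a \emph{peak function} $u\colon G\to\R$. The number $u(g)$ is roughly the greatest height, measured towards the fixed point at infinity, that a geodesic from the basepoint $o$ to $go$ attains. Peak functions are characterized by three elementary axioms involving one constant $C$. One action dominates another exactly when its peak function is larger up to an additive constant. No splitting of $G$ is needed, and $\beta$ need not be a homomorphism.

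The key property is that, for fixed $\beta$ and $C$, the axioms survive subtracting constants and taking \emph{infinite} suprema. So infinitely many actions can be shifted in height independently and then merged into a single action. If they are sufficiently independent, the sequence of shifts can be read off from the result up to bounded error, and this embeds Rosendal's universal quasi-order. If no such family exists, we obtain a uniform boundedness principle: the suitably normalized peak functions dominated by a given action have a supremum equivalent to that action. These suprema form a complete invariant.

\subsection{Other results and results in the literature}

The classifications in \cite{Bal,AR,AR2,ABR1,ABR2} rest on the confining subsets of Caprace--Cornulier--Monod--Tessera \cite{CCMT}. In that language our criterion becomes a descending chain condition. The terms are defined in Section \ref{sec:confining}.

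\begin{thm}\label{thm:confining}
Let $G=H\rtimes_\alpha\Z$ be countable, and suppose that every pseudocharacter of $G$ vanishes on $H$. Then $\H_{qp}(G)$ is wild if and only if, for one of $\alpha$ and $\alpha^{-1}$, there are confining subsets $Q_1\supseteq Q_2\supseteq\cdots$ with a common constant $k_0$ such that, for each $n$, no power of $\alpha$ maps $Q_n$ into $Q_{n+1}$.
\end{thm}

A tame poset of quasi-parabolic structures can be uncountable. In Section \ref{sec:affine} we show that for a countable field $K$, the poset $\H_{qp}(K\rtimes K^\times)$ is an antichain indexed by the places of $K$. We do not obtain a structural description of all the solvable groups with tame poset.

Apart from \cite{OO}, earlier work has mostly concerned particular families. The poset $\H(G)$ was computed for lamplighter groups in \cite{Bal}, for further solvable groups in \cite{AR,AR2,ABR1,ABR2}, and for groups acting geometrically and positively on horocyclic products in \cite{Cap}. Large subposets were found for wreath products in \cite{Bal} and for Thompson's groups in \cite{BFZ}.

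Peak functions are a version of the Gromov product based at a boundary point \cite[Chapter 3]{BuS}. They generalize confining subsets, Brown's valuations \cite{Bro}, and the pseudo-valuations of \cite{ABR2}. Finite joins of confining subsets appear in \cite{ABR2,BFZ}. The construction in Lemma \ref{lem:diagonal} follows the gliding hump method of functional analysis.

\section{Background}

All groups are countable and all actions are isometric.

\subsection{Actions on hyperbolic spaces}

Write $(x\cdot y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. A metric space satisfies the \emph{$\delta$--inequality} if
\[(x\cdot z)_w\geq\min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta\]
for all points $x,y,z,w$. Equivalently,
\[d(x,y)+d(z,w)\leq\max\{d(x,z)+d(y,w),\,d(x,w)+d(y,z)\}+2\delta.\]
The space is \emph{$\delta$--hyperbolic} if it is also geodesic. We use two standard facts. A metric space satisfying the $\delta$--inequality embeds isometrically in a $\delta$--hyperbolic space \cite[Theorem 4.1]{BoS}. A geodesic space that embeds quasi-isometrically in a $\delta$--hyperbolic space is hyperbolic, with a constant depending only on $\delta$ and the constants of the embedding \cite[Theorem III.H.1.9]{BH}.

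Let $G$ act on a hyperbolic space $X$ with basepoint $o$. The \emph{translation length} of $g$ is $\tau(g)=\lim d(o,g^no)/n$, and $g$ is \emph{loxodromic} if $\tau(g)>0$. A cobounded action is \emph{elliptic} if $X$ is bounded and \emph{lineal} if $X$ is quasi-isometric to a line. In all other cases it is \emph{quasi-parabolic} if $G$ fixes a point of $\partial X$, which is then unique, and of \emph{general type} if not. Every non-elliptic cobounded action has a loxodromic element; see \cite[Section 3]{CCMT}.

A \emph{pseudocharacter} is a function $\beta\colon G\to\R$ with $\beta(g^n)=n\beta(g)$ for all $n\in\Z$ and with finite \emph{defect}
\[D(\beta)=\sup_{g,h}|\beta(gh)-\beta(g)-\beta(h)|.\]
Pseudocharacters are conjugation invariant, and on amenable groups they are homomorphisms. Any function $q$ of defect at most $D$ lies within $D$ of the pseudocharacter $g\mapsto\lim q(g^n)/n$, its \emph{homogenization}.

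Suppose that $G$ fixes $\xi\in\partial X$, and let $x_n\to\xi$. The \emph{Busemann pseudocharacter} $\beta$ is the homogenization of
\[q(g)=\limsup_{n\to\infty}\big(d(o,x_n)-d(go,x_n)\big).\]
It does not depend on $o$ or $(x_n)$. It satisfies $|\beta|=\tau$, and $\beta(g)>0$ exactly when $g$ is loxodromic with attracting point $\xi$; see \cite[Section 3]{CCMT}. Our sign is opposite to the one in \cite{AR}.

\begin{lem}\label{lem:proportional}
If $\beta\neq0$ and $\beta'$ are pseudocharacters and $|\beta'|\leq L|\beta|$ for some $L$, then $\beta'$ is a multiple of $\beta$.
\end{lem}

\begin{proof}
Fix $t$ with $\beta(t)>0$. Given $g$, choose integers $m_n$ with $|n\beta(g)-m_n\beta(t)|\leq\beta(t)$. Then $\beta$, and hence $\beta'$, is bounded on the elements $g^nt^{-m_n}$. So $n\beta'(g)-m_n\beta'(t)$ is bounded. Dividing by $n$ gives $\beta'(g)=\beta(g)\beta'(t)/\beta(t)$.
\end{proof}

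\subsection{Hyperbolic structures}

For a generating set $S$ of $G$, let $\|\cdot\|_S$ be the word norm, $\Gamma(G,S)$ the Cayley graph, and $\tau_S$ the translation length on this graph. Let $\Hyp(G)\subseteq2^G$ be the set of those $S$ for which $\Gamma(G,S)$ is hyperbolic. We say that $T$ \emph{dominates} $S$, and write $S\pc T$, if $\|\cdot\|_S$ is bounded on $T$. This is a quasi-order on $\Hyp(G)$, and $\H(G)$ is the associated poset of equivalence classes $[S]$.

A cobounded action on a hyperbolic space $X$ determines the class $[S]$ for which $\|g\|_S$ and $d(o,go)$ agree up to multiplicative and additive constants. This identifies $\H(G)$ with the set of cobounded hyperbolic actions up to coarsely equivariant quasi-isometry \cite[Proposition 3.12]{ABO}. There is one elliptic structure, and distinct lineal structures are incomparable \cite[Theorem 4.22]{ABO}.

\begin{lem}\label{lem:lineal}
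Two lineal structures $[S]$ and $[T]$ are equal if and only if $\tau_S$ and $\tau_T$ are proportional.
\end{lem}

\begin{proof}
Let $G_S$ be the subgroup of index at most two that fixes both ends of $\Gamma(G,S)$, and let $\beta_S$ be its Busemann pseudocharacter at one end. All loxodromic elements lie in $G_S$. They generate it, because $\beta_S(gt^n)\neq0$ if $g\in G_S$, $t$ is loxodromic and $n$ is large. Under either condition of the lemma the two actions have the same loxodromic elements, so $G_S=G_T$.

If $[S]=[T]$, then Lemma \ref{lem:proportional} shows that $\beta_S$ and $\beta_T$ are proportional, and hence so are $\tau_S$ and $\tau_T$. For the converse, note that a loxodromic element $t$ acts coboundedly on $\Gamma(G,S)$. Every $g\in G_S$ is therefore $t^nh$ with $\|h\|_S$ uniformly bounded, which gives $\|g\|_S\leq L\tau_S(g)+L$ for some $L$. If $\tau_S=c\tau_T$, then $\|g\|_S\leq Lc\|g\|_T+L$ on $G_S$. Since $G_S$ has finite index, $S\pc T$. By symmetry $[S]=[T]$.
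\end{proof}

\subsection{Confining subsets}\label{sec:confining}

Let $\alpha$ be an automorphism of a group $H$. Following \cite[Section 4]{CCMT}, a symmetric subset $Q\subseteq H$ is \emph{confining under $\alpha$ with constant $k_0\in\Z_{\geq0}$} if
\[\alpha(Q)\subseteq Q,\qquad H=\bigcup_{k\geq0}\alpha^{-k}(Q),\qquad\alpha^{k_0}(Q\cdot Q)\subseteq Q.\]

\subsection{Borel reducibility}

A \emph{Borel reduction} from a relation $E$ to a relation $E'$, both on standard Borel spaces, is a Borel map $f$ such that $xEy$ if and only if $f(x)E'f(y)$. An equivalence relation is \emph{smooth} if it reduces to equality on a Polish space. On the compact space $\Pi=\prod_{n\geq1}\{1,\dots,n\}$ consider the quasi-order
\[x\pc y\iff\sup_n(x_n-y_n)<\infty.\]
The associated equivalence relation is $E_{K_\sigma}$. Every $K_\sigma$ equivalence relation reduces to it \cite{Ros}, and it reduces to no orbit relation of a Polish group action \cite{KL,Ros}.

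For $A\subseteq\N$, let $x^A_n$ be $n$ if $n\in A$ and $1$ otherwise. Then $x^A\pc x^B$ exactly when $A\setminus B$ is finite. By a theorem of Parovi\v cenko \cite{Par}, the subsets of $\N$ modulo finite sets contain every poset of cardinality at most $\aleph_1$. Hence so does $\Pi/E_{K_\sigma}$. In particular it contains an uncountable chain and an infinite strictly increasing sequence.

The following upper bound is also observed in \cite{OO}.

\begin{lem}\label{lem:upper}
For every countable group $\Lambda$, the quasi-order $(\Hyp(\Lambda),\pc)$ is Borel reducible to $(\Pi,\pc)$.
\end{lem}

\begin{proof}
List the elements of $\Lambda$ as $\gamma_1,\gamma_2,\dots$, and put $a_i(S)=1+\lfloor\log(1+\|\gamma_i\|_S)\rfloor$. Then $S\pc T$ if and only if $\sup_i(a_i(S)-a_i(T))<\infty$. Choose an injection $(i,j)\mapsto n(i,j)\geq j$ on pairs of positive integers. Send $S$ to the point with coordinate $\min\{j,a_i(S)\}$ in position $n(i,j)$ and coordinate $1$ in all other positions. Truncating at $j$ preserves an inequality $a_i(S)\leq a_i(T)+N$ with $N\geq0$, and it changes nothing for large $j$. So this map is a reduction.
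\end{proof}

We will use the results of Osin and Oyakawa in the following form.

\begin{thm}[{\cite[Proposition 2.8 and Theorems 2.12, 2.14, 2.16]{OO}}]\label{thm:OO}
For a countable group $G$, both $\Hyp(G)$ and its subset $\Hyp_{gt}(G)$ of general type generating sets are Borel, and one of the following holds.
\begin{enumerate}[(a)]
\item $\H_{gt}(G)$ is a (possibly empty) antichain, and $S,T\in\Hyp_{gt}(G)$ are equivalent if and only if $\tau_S$ and $\tau_T$ are proportional.
\item $(\Pi,\pc)$ is Borel reducible to $(\Hyp_{gt}(G),\pc)$.
\end{enumerate}
\end{thm}

\section{Peak functions on $G$}

Let $\beta$ be a nonzero pseudocharacter of $G$, and put $\beta^+=\max\{\beta,0\}$.

\begin{defn}
For $C\geq D(\beta)$, let $\Pk(\beta,C)$ be the set of functions $u\colon G\to\R$ such that, for all $g,h\in G$,
\begin{enumerate}[(P1)]
\item $u(g)\geq\beta^+(g)$;
\item $u(g^{-1})=u(g)-\beta(g)$;
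\item $u(gh)\leq\max\{u(g),\,\beta(g)+u(h)\}+C$.
\end{enumerate}
Its elements are called \emph{peak functions}. We write $u\pc v$ if $u-v$ is bounded above, and $u\sim v$ if $u-v$ is bounded.
\end{defn}

The function $\beta^+$ is the least element of $\Pk(\beta,C)$. The set $\Pk(\beta,C)$ grows with $C$, and $\lambda\Pk(\beta,C)=\Pk(\lambda\beta,\lambda C)$ for $\lambda>0$.

\begin{lem}\label{lem:sup}
Let $(u_i)$ be a family in $\Pk(\beta,C)$ and let $k_i\in\R$. If the function $\max\{\beta^+,\sup_i(u_i-k_i)\}$ is everywhere finite, then it belongs to $\Pk(\beta,C)$. In particular, for each $u\in\Pk(\beta,C)$ and each finite $F\subseteq G$ there is $u'\in\Pk(\beta,C)$ with $u'\sim u$ and $u'=\beta^+$ on $F$.
\end{lem}

\begin{proof}
Conditions (P2) and (P3) are preserved, with the same $C$, by adding a constant and by taking a pointwise supremum. For the second statement, take $u'=\max\{\beta^+,u-k\}$ with $k$ large.
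\end{proof}

\subsection{From actions to peak functions}

\begin{prop}\label{prop:topeak}
Let $G$ act on a $\delta$--hyperbolic space $X$, fixing $\xi\in\partial X$, with Busemann pseudocharacter $\beta\neq0$. Then $D(\beta)\leq8\delta$, and the function
\[u(g)=\tfrac12\big(d(o,go)+\beta(g)\big)\]
belongs to $\Pk(\beta,8\delta)$.
\end{prop}

\begin{proof}
Since $G$ is countable, we may choose $x_n\to\xi$ so that the limit $q(g)=\lim(d(o,x_n)-d(go,x_n))$ exists for every $g$. Then
\begin{align*}
q(h)&=\lim 2(ho\cdot x_n)_o-d(o,ho),\\
q(gh)-q(g)&=\lim 2(ho\cdot g^{-1}x_n)_o-d(o,ho).
\end{align*}
As $g$ fixes $\xi$, we have $(x_n\cdot g^{-1}x_n)_o\to\infty$. The two Gromov products above are at most $d(o,ho)$, so they differ by at most $\delta$ for large $n$. Thus $q$ has defect at most $2\delta$. It follows that $|q-\beta|\leq2\delta$ and $D(\beta)\leq8\delta$.

Condition (P1) follows from $|\beta(g)|\leq d(o,go)$, and (P2) is immediate. For (P3), put
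\[m(g,h)=\tfrac12\big(q(g)+q(h)+d(go,ho)\big)=\lim\big(d(o,x_n)-(go\cdot ho)_{x_n}\big).\]
The $\delta$--inequality at $x_n$ gives $m(1,gh)\leq\max\{m(1,g),m(g,gh)\}+\delta$. We also have $|m(1,g)-u(g)|\leq\delta$ for all $g$, and
\[m(g,gh)\leq q(g)+m(1,h)+\delta\leq\beta(g)+u(h)+4\delta.\]
Together these give (P3) with constant $6\delta$.
\end{proof}

\subsection{From peak functions to actions}

For a peak function $u$, put
\[\ell_u(g)=2u(g)-\beta(g)=u(g)+u(g^{-1}).\]
Then $\ell_u(g^{-1})=\ell_u(g)\geq|\beta(g)|$. In the setting of Proposition \ref{prop:topeak} we have $\ell_u(g)=d(o,go)$.

\begin{lem}\label{lem:estimates}
Let $u\in\Pk(\beta,C)$ and let $b=\beta(t)>0$. There is $E\geq0$ such that $u(t^n)\leq nb+E$ for all $n\geq0$. If $b\geq C$, we may take $E=u(t)+C$. For all $g\in G$ and $i,j\geq0$,
\begin{align}
u(t^{-i}gt^j)&\leq\max\{E,\ u(g)-ib,\ \beta(g)+(j-i)b+E\}+2C,\label{eq:down}\\
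u(t^igt^{-j})&\leq ib+u(g)+E+2C.\label{eq:up}
\end{align}
In particular, for each $g$ the sequence $\ell_u(t^{-n}gt^n)$, $n\geq0$, is bounded.
\end{lem}

\begin{proof}
Suppose first that $b\geq C$. By (P3) we have $u(t^{n+1})\leq\max\{u(t^n),nb+u(t)\}+C$. Induction gives $u(t^n)\leq(n-1)b+u(t)+C$ for $n\geq1$. Also $u(1)=u(tt^{-1})\leq u(t)+C$. For general $b>0$, apply this to a power $t^m$ with $mb\geq C$, and then apply (P3) to the products $t^{mk}\cdot t^r$ with $0\leq r<m$.

By (P2), $u(t^{-n})\leq E$ for $n\geq0$. Hence (P3) gives
\begin{align*}
u(gt^j)&\leq\max\{u(g),\beta(g)+jb+E\}+C,\\
u(gt^{-j})&\leq\max\{u(g),\beta(g)+E\}+C\leq u(g)+E+C.
\end{align*}
Multiplying on the left by $t^{-i}$ and $t^i$ respectively, and using (P3) once more, yields \eqref{eq:down} and \eqref{eq:up}. The last statement is the case $i=j=n$ of \eqref{eq:down}.
\end{proof}

\begin{prop}\label{prop:toaction}
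Let $u\in\Pk(\beta,C)$. Choose $t$ with $b=\beta(t)\geq\max\{C,1\}$, and put
\[R=4u(t)+6C,\qquad S_u=\{g\in G:\ell_u(g)\leq R\}.\]
\begin{enumerate}[(a)]
\item The set $S_u$ generates $G$, and for $g\neq1$,
\[\frac{\ell_u(g)}{R+3C}\leq\|g\|_{S_u}\leq\frac{\ell_u(g)}b+3.\]
In particular the class $[u]:=[S_u]$ depends only on $\ell_u$.
\item The graph $\Gamma(G,S_u)$ is hyperbolic, with a constant depending only on $C$, $b$ and $u(t)$.
\item For $u,v\in\Pk(\beta,C)$, we have $[v]\pc[u]$ if and only if $v\pc u$.
\item If $u\sim\beta^+$, then $[u]$ is lineal. Otherwise $[u]$ is quasi-parabolic, and its Busemann pseudocharacter is a positive multiple of $\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\ell=\ell_u$ and $S=S_u$.

(a) By (P3) and the bound $D(\beta)\leq C$,
\begin{equation}\label{eq:triangle}
\ell(gh)\leq\max\{\ell(g)-\beta(h),\ \beta(g)+\ell(h)\}+3C\leq\ell(g)+\ell(h)+3C.
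\end{equation}
This proves the lower bound. For the upper bound, put
\[i=\lceil u(g)/b\rceil,\qquad j=\lceil u(g^{-1})/b\rceil,\qquad h=t^{-i}gt^j.\]
By (P2), $(j-i)b\leq b-\beta(g)$. So \eqref{eq:down} with $E=u(t)+C$ gives $u(h)\leq b+u(t)+3C\leq R/2$. The same argument applied to $g^{-1}$ gives $u(h^{-1})\leq R/2$. We have shown that
\begin{equation}\label{eq:normal}
g=t^iht^{-j}\quad\text{with}\quad h\in S,\quad ib\leq u(g)+b,\quad jb\leq u(g^{-1})+b.
\end{equation}
Since $t\in S$, the upper bound follows.

(b) Put $\rho(g,h)=\ell(g^{-1}h)+3C+1$ for $g\neq h$, and $\rho(g,g)=0$. By \eqref{eq:triangle} this is a metric on $G$. The symmetric function
\[m(g,h)=\tfrac12\big(\beta(g)+\beta(h)+\ell(g^{-1}h)\big)\]
is within $C/2$ of $\beta(g)+u(g^{-1}h)$. Applying (P3) to $g^{-1}h\cdot h^{-1}k$ therefore gives
\[m(g,k)\leq\max\{m(g,h),m(h,k)\}+3C.\]

Let $x,y,z,w\in G$ be distinct. After possibly exchanging $x$ with $y$, or $z$ with $w$, we may assume that $m(x,z)$ is the least of $m(x,z)$, $m(x,w)$, $m(y,z)$ and $m(y,w)$. Then $m(x,y)\leq m(y,z)+3C$ and $m(z,w)\leq m(x,w)+3C$. When we add these inequalities, the terms involving $\beta$ cancel, leaving
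\[\rho(x,y)+\rho(z,w)\leq\rho(x,w)+\rho(y,z)+12C.\]
For quadruples with a repeated point, the four-point inequality follows from the triangle inequality. So $(G,\rho)$ satisfies the $6C$--inequality and embeds isometrically in a $6C$--hyperbolic space. By (a), $\Gamma(G,S)$ embeds quasi-isometrically in that space, with constants depending only on $C$, $b$ and $R$.

(c) If $v\pc u$, then $\ell_v$ is bounded on $S_u$, so $[v]\pc[u]$ by (a). Conversely, suppose that $[v]\pc[u]$. Then $\ell_v$, and hence $v$, is at most some $M$ on $S_u$. Write $g$ as in \eqref{eq:normal} and apply \eqref{eq:up} to $v$. This gives
\[v(g)\leq ib+M+v(t)+3C\leq u(g)+b+M+v(t)+3C.\]

(d) We have $\ell_{\beta^+}=|\beta|$. By (a), $\beta$ is a quasi-isometry from $\Gamma(G,S_{\beta^+})$ to $\R$, so $[\beta^+]$ is lineal. If $u\not\sim\beta^+$, then $[u]$ strictly dominates $[\beta^+]$ by (c), so it is neither elliptic nor lineal. The element $t$ is loxodromic by (a). By Lemma \ref{lem:estimates}, the sequences $(t^n)$ and $(gt^n)$ stay a bounded distance apart for each $g$. Hence $G$ fixes the attracting point of $t$, and $[u]$ is quasi-parabolic.

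Let $\beta_S$ be its Busemann pseudocharacter. By (a), $|\beta|\leq(R+3C)\tau_S=(R+3C)|\beta_S|$. So $\beta$ is a multiple of $\beta_S$ by Lemma \ref{lem:proportional}. Both are positive on $t$.
\end{proof}

By Propositions \ref{prop:topeak} and \ref{prop:toaction}(a), every cobounded quasi-parabolic action represents the structure $[u]$, where $u$ is its peak function. Rescaling $\beta$ and $u$ by a common positive factor does not change $[u]$.

\begin{lem}\label{lem:samebeta}
If two quasi-parabolic structures are comparable, then their Busemann pseudocharacters are positive multiples of each other.
\end{lem}

\begin{proof}
Suppose that $S\pc T$, and let $\beta_S,\beta_T$ be the two pseudocharacters. Then $\tau_S\leq L\tau_T$ for some $L$, so $\beta_S=c\beta_T$ with $c\neq0$ by Lemma \ref{lem:proportional}. Choose $t$ with $\beta_T(t)>0$. By Lemma \ref{lem:estimates}, for each $g$ the elements $t^{-n}gt^n$, $n\geq0$, have bounded $T$--length, and hence bounded $S$--length. Thus $G$ fixes the attracting point of $t$ in $\partial\Gamma(G,S)$. This means that $\beta_S(t)>0$, so $c>0$.
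\end{proof}

\section{Hyperbolic structures of countable groups}

\subsection{Quasi-parabolic structures}

We say that $\Pk(\beta,C)$ is \emph{Noetherian} if it contains no infinite sequence that is strictly increasing for $\pc$. Both halves of the dichotomy come from the next lemma.

\begin{lem}\label{lem:diagonal}
Let $\mathcal U\subseteq\Pk(\beta,C)$ contain $\beta^+$ and be closed under taking the maximum of two functions. Suppose that
\begin{enumerate}
\item[$(*)$] for every $w\in\mathcal U$, every finite $F\subseteq G$ and every $N$, there exist $u\in\mathcal U$ and $g\in G$ such that $u=\beta^+$ on $F$ and $u(g)>w(g)+N$.
\end{enumerate}
Then for any $t\in G$ there is a map $x\mapsto u_x$ from $\Pi$ to $\Pk(\beta,C)$ such that
\begin{enumerate}[(a)]
\item $u_x\pc u_y$ if and only if $x\pc y$;
\item $u_x\not\sim\beta^+$ and $u_x(t)=\beta^+(t)$ for all $x$;
\item for each $g$, the value $u_x(g)$ depends on only finitely many coordinates of $x$.
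\end{enumerate}
\end{lem}

\begin{proof}
List the elements of $G$ as $\gamma_1=t,\gamma_2,\dots$. We choose $u_n\in\mathcal U$ and $g_n\in G$ inductively. Put $w_n=\max\{\beta^+,u_1,\dots,u_{n-1}\}\in\mathcal U$, and use $(*)$ to arrange that
\[u_n=\beta^+\ \text{ on }\ \{\gamma_1,\dots,\gamma_n,g_1,\dots,g_{n-1}\},\qquad u_n(g_n)>w_n(g_n)+2n.\]
For $x\in\Pi$, define
\[u_x=\max\Big\{\beta^+,\ \sup_{n\geq1}\,(u_n-n+x_n)\Big\}.\]
The $n$th term of the supremum is at most $u_n$. At the element $\gamma_k$, the terms with $n\geq k$ are therefore at most $\beta^+(\gamma_k)$. This shows that $u_x$ is finite, that (c) holds, and that $u_x(t)=\beta^+(t)$. By Lemma \ref{lem:sup}, $u_x\in\Pk(\beta,C)$.

Now evaluate at $g_n$. The terms with index less than $n$ are at most $w_n(g_n)$. Those with index greater than $n$ are at most $\beta^+(g_n)\leq w_n(g_n)$. The $n$th term exceeds $w_n(g_n)+n$. Hence
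\[u_x(g_n)=u_n(g_n)-n+x_n>\beta^+(g_n)+n.\]
This completes the proof of (b). It also gives $u_x(g_n)-u_y(g_n)=x_n-y_n$, so $u_x\pc u_y$ implies $x\pc y$. Conversely, if $N\geq0$ and $x_n\leq y_n+N$ for all $n$, then $u_x\leq u_y+N$.
\end{proof}

Let $\Hyp_{qp}(G)$ be the set of generating sets that represent quasi-parabolic structures.

\begin{prop}\label{prop:wild}
If some $\Pk(\beta,C)$ is not Noetherian, then there is a continuous reduction from $(\Pi,\pc)$ to $(\Hyp_{qp}(G),\pc)$.
\end{prop}

\begin{proof}
Let $v_1,v_2,\dots$ be strictly increasing, and let $\mathcal U$ consist of all $u\in\Pk(\beta,C)$ with $u\pc v_n$ for some $n$. To check $(*)$, let $w\pc v_n$. Lemma \ref{lem:sup} provides $u\sim v_{n+1}$ equal to $\beta^+$ on $F$, and $u-w$ is not bounded above.

Apply Lemma \ref{lem:diagonal} with an element $t$ satisfying $\beta(t)\geq\max\{C,1\}$. By Proposition \ref{prop:toaction}, the map $x\mapsto S_{u_x}$ is a reduction with values in $\Hyp_{qp}(G)$. The radius $R=4\beta(t)+6C$ does not depend on $x$, so part (c) of the lemma shows that this map is continuous.
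\end{proof}

We now construct the invariants for the other case. Let $C\geq D(\beta)$, let $F\subseteq G$ be finite, and let $v\colon G\to\R$ satisfy $v\geq\beta^+$. The \emph{envelope} $v^{C,F}\colon G\to[0,\infty]$ is defined by
\[v^{C,F}(g)=\sup\{u(g):u\in\Pk(\beta,C),\ u=\beta^+\text{ on }F,\ u\pc v\}.\]
If $v\pc w$, then $v^{C,F}\leq w^{C,F}$ pointwise. In particular, equivalent functions have \emph{equal} envelopes. If $v\in\Pk(\beta,C)$, then $v\pc v^{C,F}$ by Lemma \ref{lem:sup}. The reverse inequality is the uniform boundedness principle mentioned in the introduction.

\begin{lem}\label{lem:uniform}
If $\Pk(\beta,C)$ is Noetherian and $v\in\Pk(\beta,C)$, then there is a finite set $F$ such that $v^{C,F}$ is everywhere finite and $v^{C,F}\sim v$.
\end{lem}

\begin{proof}
Otherwise $\sup(v^{C,F}-v)=\infty$ for every finite $F$. Then the set $\mathcal U=\{u\in\Pk(\beta,C):u\pc v\}$ satisfies $(*)$, because each $w\in\mathcal U$ is at most $v$ plus a constant. Lemma \ref{lem:diagonal} embeds $\Pi$ in $\Pk(\beta,C)$. This is a contradiction, since $\Pi$ contains an infinite strictly increasing sequence.
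\end{proof}

Fix an enumeration of $G$. For $S\in\Hyp_{qp}(G)$ with Busemann pseudocharacter $\beta_S$, let $\lambda_S$ be the first positive value of $\beta_S$ in this enumeration. Put
\[\hat\beta_S=\frac{\beta_S}{\lambda_S},\qquad v_S=\frac{\|\cdot\|_S+\beta_S}{2\lambda_S}.\]
Then $v_S\in\Pk(\hat\beta_S,C)$ for all large $C$, and $[v_S]=[S]$. Let
\[I(S)=\Big(\hat\beta_S,\ \big(v_S^{C,F}\big)_{C,F}\Big),\]
where $C$ runs over the positive integers and $F$ over the finite subsets of $G$. We set $v_S^{C,F}=0$ when $C<D(\hat\beta_S)$. Thus $I$ takes values in the product of $\R^G$ with a countable power of $[0,\infty]$, which is a Polish space.

\begin{lem}\label{lem:borel}
The set $\Hyp_{qp}(G)$ and the map $I$ are Borel.
\end{lem}

\begin{proof}
For each $g$, the functions $S\mapsto\|g\|_S$ and $S\mapsto\tau_S(g)$ are Borel. Let $A_S$ be the set of loxodromic elements whose attracting point is fixed by $G$. We have $g\in A_S$ exactly when $\tau_S(g)>0$ and $(g^n\cdot hg^n)_1\to\infty$ for every $h\in G$. This is a Borel condition on $S$. The structure $[S]$ is quasi-parabolic exactly when $A_S$ is nonempty and disjoint from $A_S^{-1}$. In that case $\beta_S$ equals $\tau_S$ on $A_S$ and $-\tau_S$ elsewhere. So $\Hyp_{qp}(G)$ is Borel, and $\hat\beta_S$, $D(\hat\beta_S)$ and $v_S$ are Borel functions of $S$.

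Fix $C$, $F$, $g$ and numbers $N,r$. Consider the set of pairs $(\beta,v)\in\R^G\times\R^G$ for which some function $u$ satisfies (P1)--(P3) with constant $C$, together with
\[u=\beta^+\text{ on }F,\qquad u\leq v+N,\qquad u(g)\geq r.\]
This set is closed. Indeed, along a convergent sequence of such pairs the functions $u$ are pointwise bounded, so they have a convergent subsequence, and all the conditions pass to the limit. For any $s$, the condition $v^{C,F}(g)>s$ is given by the union of these sets over integers $N$ and rationals $r>s$. Hence the envelopes are Borel functions of $S$.
\end{proof}

\begin{prop}\label{prop:tame}
Suppose that every $\Pk(\beta,C)$ is Noetherian. Then for $S,T\in\Hyp_{qp}(G)$,
\[S\pc T\iff\hat\beta_S=\hat\beta_T\ \text{ and }\ v_S^{C,F}\leq v_T^{C,F}\text{ for all }C,F.\]
In particular, $I$ is a complete invariant. Moreover, every chain in $\H_{qp}(G)$ is countable.
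\end{prop}

\begin{proof}
If $S\pc T$, then $\hat\beta_S=\hat\beta_T$ by Lemma \ref{lem:samebeta}, and $v_S\pc v_T$ by Proposition \ref{prop:toaction}(c). So the envelopes are ordered as claimed. Conversely, assume the conditions on the right and write $\beta=\hat\beta_S$. Choose an integer $C$ with $v_S,v_T\in\Pk(\beta,C)$, and choose $F$ for $v_T$ as in Lemma \ref{lem:uniform}. Then
\[v_S\pc v_S^{C,F}\leq v_T^{C,F}\sim v_T,\]
so $S\pc T$.

Now let $\mathcal C$ be a chain in $\H_{qp}(G)$. All its members have the same normalized pseudocharacter $\beta$. Let $\mathcal C_{C,F}$ consist of the members that have the form $[v]$ with $v\in\Pk(\beta,C)$ and $v^{C,F}\sim v$. By Lemma \ref{lem:uniform}, $\mathcal C$ is a countable union of such sets, so it suffices to show that each of them is countable.

The map $[v]\mapsto v^{C,F}$ identifies $\mathcal C_{C,F}$ with a chain in $\R^G$ under the pointwise order. This chain has no infinite increasing sequence. Hence each of its elements $f$, other than a least one, has an immediate predecessor $f^-$. Choose $(g,r)\in G\times\Q$ with $f^-(g)<r<f(g)$. Two elements $f_1<f_2$ cannot receive the same pair, since $f_1\leq f_2^-$. So $\mathcal C_{C,F}$ is countable.
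\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:criterion}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $(\Pi,\pc)$ is Borel reducible to $(\Hyp(G),\pc)$. Composing with the reduction of Lemma \ref{lem:upper} embeds $\H(\Lambda)$ in $\H(G)$ for every countable $\Lambda$. The same lemma with $\Lambda=G$ gives bireducibility with $E_{K_\sigma}$. The poset $\H(G)$ contains $\Pi/E_{K_\sigma}$, and hence every poset of cardinality at most $\aleph_1$. So (2) holds. The same reasoning applies to $\Hyp_{qp}(G)$. Alternatives (1) and (2) exclude each other, because (2) provides an uncountable chain.

Propositions \ref{prop:wild} and \ref{prop:tame} and Lemma \ref{lem:borel} now prove the dichotomy for $\H_{qp}(G)$. More precisely, they show that
\begin{equation}\label{eq:noetherian}
\H_{qp}(G)\text{ is tame}\iff\text{every }\Pk(\beta,C)\text{ is Noetherian}.
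\end{equation}

If some $\Pk(\beta,C)$ is not Noetherian, or if case (b) of Theorem \ref{thm:OO} holds, then $\H(G)$ satisfies (2). Suppose that neither happens. The elliptic, quasi-parabolic and general type generating sets form Borel subsets of $\Hyp(G)$, and therefore so do the lineal ones. There is only one elliptic structure. On the quasi-parabolic part, $I$ is a complete Borel invariant. On the lineal part and on the general type part, $\tau_S$ divided by its first nonzero value is a complete Borel invariant, by Lemma \ref{lem:lineal} and Theorem \ref{thm:OO}(a). Recording the type together with the corresponding invariant shows that equivalence is smooth.

Finally, a chain in $\H(G)$ contains at most one structure of each of the elliptic, lineal and general types. It contains only countably many quasi-parabolic structures by Proposition \ref{prop:tame}. Thus (1) holds.
\end{proof}

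\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that actions satisfying (i) and (ii) are given. By Lemma \ref{lem:samebeta}, their Busemann pseudocharacters are $\lambda_n\beta$ for a single $\beta$ with $|\beta(t)|=1$ and positive numbers $\lambda_n$. Condition (i) gives $\lambda_n\geq1$. If $u_n$ is the peak function of $X_n$, then $u_n/\lambda_n\in\Pk(\beta,8\delta)$ by Proposition \ref{prop:topeak}. These functions are strictly increasing by Proposition \ref{prop:toaction}(c). So $\H_{qp}(G)$ is wild by \eqref{eq:noetherian}.

Conversely, if $\H_{qp}(G)$ is wild, then some $\Pk(\beta,C)$ contains a strictly increasing sequence $(u_n)$. Discarding the first term, we may assume that no $u_n$ is equivalent to $\beta^+$. Choose $t$ with $\beta(t)\geq\max\{C,1\}$. By Lemma \ref{lem:sup}, we may assume that $u_n(t)=\beta(t)$ for all $n$. Proposition \ref{prop:toaction} shows that the graphs $\Gamma(G,S_{u_n})$ have a common hyperbolicity constant and represent strictly increasing quasi-parabolic structures. On each of them, $t$ has translation length at least $\beta(t)/(4\beta(t)+9C)$. Rescaling all the graphs by one factor gives (i).
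\end{proof}

\section{Tame and wild examples}

\subsection{Semidirect products with $\Z$}

Let $G=H\rtimes_\alpha\Z$. Choose the generator $t$ of $\Z$ so that $\alpha(h)=t^{-1}ht$, and put $\beta(ht^n)=n$. For a subset $Q$ that is confining under $\alpha$, define
\[\kappa_Q(h)=\inf\{k\in\Z:\alpha^k(h)\in Q\},\qquad u_Q(ht^n)=\max\{0,n,\kappa_Q(h)\},\]
where $\kappa_Q$ may take the value $-\infty$.

\begin{lem}\label{lem:dictionary}
If $Q$ is confining with constant $k_0$, then $u_Q\in\Pk(\beta,k_0)$. Conversely, every $u\in\Pk(\beta,C)$ is equivalent to $u_Q$ for some $Q$ that is confining with constant $\lceil3C\rceil$.
\end{lem}

\begin{proof}
The definition of a confining subset gives $\kappa_Q(h^{-1})=\kappa_Q(h)$ and
\[\kappa_Q(t^nht^{-n})=\kappa_Q(h)+n,\qquad\kappa_Q(hh')\leq\max\{\kappa_Q(h),\kappa_Q(h')\}+k_0.\]
These imply (P1)--(P3) for $u_Q$.

Given $u$, take $E$ as in Lemma \ref{lem:estimates} and put
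\[Q=\{h\in H:u(\alpha^k(h))\leq E+2C\text{ for all }k\geq0\}.\]
This set is symmetric, and $\alpha(Q)\subseteq Q$. By \eqref{eq:down}, if $h\in H$ and $k\geq0$ satisfy $u(h)\leq E+k$, then $\alpha^k(h)\in Q$. So the sets $\alpha^{-k}(Q)$ exhaust $H$. Since $u\leq E+3C$ on $Q\cdot Q$, we also get $\alpha^{\lceil3C\rceil}(Q\cdot Q)\subseteq Q$.

Both $\ell_u$ and $\ell_{u_Q}$ are bounded on $Q\cup\{t^{\pm1}\}$. Conversely, a bound on either function at $ht^n$ bounds $|n|$ and the least $k\geq0$ with $\alpha^k(h)\in Q$. It therefore bounds the word length of $ht^n$ in $Q\cup\{t^{\pm1}\}$. Thus $[u]=[Q\cup\{t^{\pm1}\}]=[u_Q]$, and $u\sim u_Q$ by Proposition \ref{prop:toaction}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:confining}]
A pseudocharacter that vanishes on $H$ is within bounded distance of a multiple of $\beta$, and so it equals that multiple. By \eqref{eq:noetherian} and rescaling, $\H_{qp}(G)$ is wild exactly when some $\Pk(\beta,C)$ or $\Pk(-\beta,C)$ is not Noetherian. Replacing $t$ by $t^{-1}$ exchanges the two signs and inverts $\alpha$, so we consider only $\beta$.

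By Lemma \ref{lem:dictionary}, some $\Pk(\beta,C)$ fails to be Noetherian exactly when there are confining subsets $Q_n$ with a common constant for which $(u_{Q_n})$ is strictly increasing. The set $Q\cap Q'$ is confining with the same constant as $Q$ and $Q'$, and $u_{Q\cap Q'}=\max\{u_Q,u_{Q'}\}$. So we may take the $Q_n$ to be nested. Finally, $u_Q\pc u_{Q'}$ holds exactly when $\alpha^N(Q')\subseteq Q$ for some $N$.
\end{proof}

\subsection{Wreath products and Thompson's group}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(a) Write elements of $G=A\wr B$ as $g=(f,b)$, with $f\colon B\to A$ finitely supported and $b\in B$. Let $\beta$ be a nonzero pseudocharacter of $B$, pulled back to $G$, and put $D=D(\beta)$. Choose an integer-valued length function $|\cdot|$ on $A$ that has finite balls and vanishes only at the identity. For $1\leq p\leq2$, put
\[w_p(f,b)=\frac1p\log\sum_{x\in B}|f(x)|\,e^{p\beta(x)},\]
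with $\log0=-\infty$. Translating $f$ by an element $b'$ changes this quantity by $\beta(b')$, up to an error of at most $D$. So $w_p(g^{-1})+\beta(g)$ is within $D$ of $w_p(g)$, and
\[w_p(gh)\leq\max\{w_p(g),\beta(g)+w_p(h)\}+D+\log2.\]
It follows that
\[u_p(g)=\max\{\beta^+(g),\ w_p(g),\ w_p(g^{-1})+\beta(g)\}\]
belongs to $\Pk(\beta,2D+\log2)$. Each $w_p(g)$ is the logarithm of the $\ell^p$ norm of a finite list of numbers that does not depend on $p$. Hence $u_p$ is non-increasing in $p$.

Fix $t\in B$ with $\beta(t)>0$, and let $W=\{x\in B:|\beta(x)|\leq\beta(t)+D\}$. Then $B=\langle t\rangle W$, so $W$ is infinite unless $B$ is virtually cyclic. Our hypothesis therefore provides functions $f_n$ supported in $W$ with $L_n=\sum_x|f_n(x)|\to\infty$. We have $u_p(f_n,1)=\frac1p\log L_n+O(1)$, so the functions $u_p$ are pairwise inequivalent. The sequence $(u_{1+1/n})$ is strictly increasing, and \eqref{eq:noetherian} applies.

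(b) By \cite[Theorem C]{BFZ}, the poset $\H_{qp}(F)$ contains a copy of the power set of $\N$. It therefore contains an uncountable chain, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Affine groups of fields}\label{sec:affine}

By a \emph{place} of a field we mean a nontrivial absolute value, considered up to positive powers.

\begin{prop}
For a countable field $K$, the poset $\H_{qp}(K\rtimes K^\times)$ is an antichain in bijection with the places of $K$. In particular it is tame, and for $K=\Q(x)$ it has the cardinality of the continuum.
\end{prop}

\begin{proof}
Write elements as $T_a\lambda\colon z\mapsto\lambda z+a$. For a nontrivial absolute value, put
\[\beta(T_a\lambda)=\log|\lambda|,\qquad u(T_a\lambda)=\log\max\{1,|\lambda|,|a|\}.\]
Then $u\in\Pk(\beta,\log2)$ and $u\not\sim\beta^+$. By Proposition \ref{prop:toaction}(d) and Lemma \ref{lem:samebeta}, distinct places give incomparable quasi-parabolic structures.

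Conversely, let $u\in\Pk(\beta,C)$ for some $\beta$, with $u\not\sim\beta^+$. The group is metabelian, so $\beta$ is a homomorphism. It vanishes on translations, as each translation is conjugate to its inverse. Choose $t\in K^\times$ with $\beta(t)>0$. Every $\lambda\in K^\times$ commutes with $t$, so letting $i=j\to\infty$ in \eqref{eq:down} gives $u(\lambda)\leq\beta^+(\lambda)+E+2C$. By (P2) and (P3), we deduce that
\begin{align}
u(T_a\lambda)&=\max\{u(T_a),\beta^+(\lambda)\}+O(1),\label{eq:split}\\
u(T_{\lambda a})=u(\lambda T_a\lambda^{-1})&\leq\max\{\beta^+(\lambda),\,\beta(\lambda)+u(T_a)\}+E+4C.\label{eq:scale}
\end{align}
For $a\neq0$, let $\beta(a)$ denote the value of $\beta$ on $a\in K^\times$. Applying \eqref{eq:scale} to $T_1$ gives $u(T_a)\leq\beta^+(a)+O(1)$.

Since $u\not\sim\beta^+$, equation \eqref{eq:split} shows that $u(T_c)>E+4C$ for some $c\neq0$. If $\beta(a)\geq\beta(c)$, then \eqref{eq:scale} with $\lambda=c/a$ gives $u(T_a)\geq\beta(a)-\beta(c)$. Thus $u(T_a)=\beta^+(a)+O(1)$ for all $a\neq0$.

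Now (P3), applied to $T_1T_a$, shows that $\beta(1+a)$ is bounded above when $\beta(a)\leq0$ and $a\neq-1$. By Artin's criterion \cite[Chapter 1]{Art}, a multiplicative function $e^\beta$ with this property has a positive power that is an absolute value. By \eqref{eq:split}, $[u]$ is the structure associated with this place.

An antichain has no uncountable chain, so the poset is tame. Sending $x$ to a real transcendental number gives continuum many places of $\Q(x)$.
\end{proof}

\end{document}
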